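\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\Eq}[1]{(\ref{#1})}
\newcommand{\Thm}[1]{Thm.~\ref{#1}}
\newcommand{\Lem}[1]{Lem.~\ref{#1}}
\newcommand{\Sec}[1]{\S\ref{#1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hC}{\hat{C}}
\newcommand{\hJ}{\hat{J}}
\newcommand{\hP}{\hat{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}

\begin{document}
\title{Computing the Linearized Manifolds of Reducible Tori without a Spectral Gap or an Initial Guess}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a globally convergent method for computing the Floquet transformation, and hence the linear stable and unstable spaces, of any analytically reducible invariant $r$-torus. It needs no initial guess, no gap between the multipliers and no nonresonance condition on them. Complex eigenvalues and Jordan blocks are allowed. The method rests on the fact that reducibility is equivalent, with a stability estimate, to the solvability of a linear equation. For every incommensurate rotation vector, backward error $\eps$ is reached with $O(\log^r(1/\eps))$ evaluations of the linearized map, which is optimal. Under a condition much weaker than the Diophantine one, the total work exceeds this lower bound by only a factor $O((\log\log(1/\eps))^2)$.
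\end{abstract}

\section{Introduction}

\textbf{To first order, the stable and unstable manifolds of an invariant torus are determined by a linear system with quasiperiodic coefficients. Most computations of these manifolds begin by changing variables to make the coefficients constant. Power iterations find this change of variables when the growth rates are well separated. Newton iterations find it when a good approximation is already available and the multipliers avoid resonance. These requirements tend to fail near bifurcations, where the answer is of most interest. In this paper we remove all of them by computing the logarithmic derivative of the change of variables, which satisfies a linear equation.}

Suppose that a diffeomorphism $f$ of $\R^n$ has an invariant torus $z:\T^r\to\R^n$, where $\T^r=\R^r/\Z^r$ and $f(z(\theta))=z(\theta+\om)$. With $A(\theta)=Df(z(\theta))$, the linearized dynamics is the skew-product
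\begin{equation}\label{eq:skew}
  x'=A(\theta)x\;,\qquad \theta'=\theta+\om\;.
\end{equation}
We take $A$ and $\om$ as given and allow any $A:\T^r\to GL(n,\C)$. Writing $F^+(\theta)=F(\theta+\om)$, the eigenfunctions of \Eq{eq:skew} are the nonzero solutions of
\begin{equation}\label{eq:eproblem}
  A\psi=\lambda\psi^+\;.
\end{equation}
Wysham and Meiss \cite{WM05,WM06} computed them by a power method, assuming that $\om$ is Diophantine and that the transverse multipliers have distinct moduli. Our aim is to compute the whole eigenstructure under the sole assumption that \Eq{eq:skew} is analytically reducible.

Let $\|t\|_\Z$ be the distance from $t$ to $\Z$, and let $|k|=\sum|k_j|$ for $k\in\Z^r$. Throughout, $\om$ is \emph{incommensurate}: $\|k\cdot\om\|_\Z>0$ for $k\ne0$. Convergence will require nothing more. For the best operation count we also assume that, for some $\gamma,\beta>0$,
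\begin{equation}\label{eq:weak}
  \|k\cdot\om\|_\Z\ge\gamma e^{-\beta|k|}\;,\qquad k\neq0\;.
\end{equation}
This is much weaker than the \emph{Diophantine} condition $\|k\cdot\om\|_\Z\ge c|k|^{-\tau}$.

We write $e_k(\theta)=e^{2\pi ik\cdot\theta}$, and $F_k$ for the Fourier coefficients of $F$. The spectral norm of a matrix is $|\cdot|$, and the Frobenius norm, used in all $L^2$ norms, is $|\cdot|_2$. For $F$ holomorphic on the strip $\T^r_s=\{|\mathrm{Im}\,\theta_j|<s,\ j=1,\dots,r\}$, let $\|F\|_s$ be the supremum of $|F|$ there. The supremum on the real torus is $\|F\|_0$. Recall that $|F_k|\le\|F\|_se^{-2\pi s|k|}$.

The linear criterion is proved in \Sec{sec:reduce}. The algorithm and our main result, \Thm{thm:main}, are in \Sec{sec:compute}.

\section{Reducibility}\label{sec:reduce}

The skew-product is \emph{reducible} if
\begin{equation}\label{eq:reduce}
  A=C^+JC^{-1}
\end{equation}
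for some $C:\T^r\to GL(n,\C)$ and a constant matrix $J$. If $Jv=\lambda v$, then $Cv$ solves \Eq{eq:eproblem}, and so does $e_{-k}Cv$ with the \emph{$\om$-related} eigenvalue $e_k(\om)\lambda$ \cite{Jorba01}. Likewise, $C$ carries the stable, center and unstable spaces of $J$ to those of the torus. Let $\cR(\rho,K)$ be the class of all $A$ that satisfy \Eq{eq:reduce} with
\[
  \|C^{\pm1}\|_\rho\le K\;,\qquad |J^{\pm1}|\le K\;.
\]
Nothing else is assumed about the spectrum of $J$.

Equation \Eq{eq:reduce} is nonlinear in the pair $(C,J)$. However, differentiating it with respect to $\theta_j$ eliminates $J$. The matrices $\Gamma_j=(\partial_jC)C^{-1}$ satisfy the \emph{linear} equations
\begin{equation}\label{eq:linear}
  \cL_A\Gamma_j=\partial_jA\;,\quad j=1,\dots,r\;,\qquad\mbox{where}\quad \cL_A\Gamma\equiv\Gamma^+A-A\Gamma\;.
\end{equation}
Geometrically, \Eq{eq:linear} says that the skew-product preserves a connection.

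This equation has appeared in other settings. It is the compatibility condition between a difference system and a differential system in difference Galois theory \cite{HS08}, and Sch\"afke and Singer \cite{SS19} use it to simplify systems with rational coefficients. In algebraic isomonodromy problems it is known that the parameters can be treated one at a time \cite{GO14,Ovch14}. The derivative of a cocycle is also a basic tool in the renormalization theory of \cite{Krik01}. For unitary quantum evolutions, related gauge potentials are computed by least squares \cite{SP17}, and they have been used to construct Floquet decompositions under periodic and quasiperiodic driving \cite{SB24,YB26}. What we need, and have not found in earlier work, is a quantitative converse: every bounded \emph{approximate} solution of \Eq{eq:linear} should give an approximate reduction of the same accuracy.

One cannot simply integrate $\partial_jC=\Gamma_jC$. The solutions need not be periodic, and for $r>1$ the equations need not be compatible. For example, when $A=I$, any constant matrices $\Gamma_j$ solve \Eq{eq:linear}, whether or not they commute. We will instead remove the angles one at a time. First we record how \Eq{eq:linear} transforms.

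\begin{lem}\label{lem:gauge}
Let $U$ be invertible and differentiable, though not necessarily periodic. Put $\tilde A=(U^+)^{-1}AU$ and $\tilde\Gamma_j=U^{-1}(\Gamma_jU-\partial_jU)$. Then
\[
  \cL_{\tilde A}\tilde\Gamma_j-\partial_j\tilde A=(U^+)^{-1}\left(\cL_A\Gamma_j-\partial_jA\right)U\;.
\]
\end{lem}
\begin{proof}
Let $D=\tilde AU^{-1}\partial_jU-(U^+)^{-1}(\partial_jU^+)\tilde A$. The product rule gives $\partial_j\tilde A=(U^+)^{-1}(\partial_jA)U+D$, and substitution gives $\cL_{\tilde A}\tilde\Gamma_j=(U^+)^{-1}(\cL_A\Gamma_j)U+D$.
\end{proof}

We say that $(A,\Gamma_1,\dots,\Gamma_d)$, defined on $\T^d_s$, has \emph{type} $(s,M,\delta)$ if
\[
  \|A^{\pm1}\|_s\le M\;,\qquad\|\Gamma_j\|_s\le M\;,\qquad\|\cL_A\Gamma_j-\partial_jA\|_s\le\delta\quad\mbox{for all } j\;.
\]
Split the angles as $\theta=(x,\varphi)\in\T\times\T^{d-1}$, and correspondingly $\om=(\alpha,\om')$. When $d=1$, a function of $\varphi$ is a constant.

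\begin{lem}\label{lem:angle}
Let $0<s'<s$. There are $\delta_0,M'>0$, depending only on $n,d,\om,s,s',M$, with the following property. If $(A,\Gamma_1,\dots,\Gamma_d)$ has type $(s,M,\delta)$ with $\delta\le\delta_0$, then there are a matrix function $U$ on $\T^d_{s'}$ and a system $(A',\Gamma'_2,\dots,\Gamma'_d)$ on $\T^{d-1}_{s'}$, of type $(s',M',M'\delta)$ for the rotation $\om'$, such that
\[
  \|U^{\pm1}\|_{s'}\le M'\;,\qquad\|(U^+)^{-1}AU-A'\|_{s'}\le M'\delta\;.
\]
Under \Eq{eq:weak}, the constants depend on $\om$ only through $\gamma$ and $\beta$.
\end{lem}
\begin{proof}
We may take $0\le\alpha<1$. Define $\Phi$ and its monodromy matrix $Y$ by
\begin{equation}\label{eq:ode}
  \partial_x\Phi=\Gamma_1\Phi\;,\qquad\Phi(0,\varphi)=I\;,\qquad Y(\varphi)=\Phi(1,\varphi)\;.
\end{equation}
Then $\Phi(x+1,\varphi)=\Phi(x,\varphi)Y(\varphi)$. By Gronwall's inequality, $\Phi^{\pm1}=O(1)$ on the part of the strip where $|\mathrm{Re}\,x|\le2$.

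Let $B=(\Phi^+)^{-1}A\Phi$ and $B_0(\varphi)=B(0,\varphi)$, so that $B_0^{\pm1}=O(1)$. The transformation $\Phi$ takes $\Gamma_1$ to zero, so \Lem{lem:gauge} gives $\partial_xB=O(\delta)$. Hence $B=B_0+O(\delta)$ for $0\le\mathrm{Re}\,x\le1$. Since $B(1,\varphi)=(Y^+)^{-1}B_0Y$, we obtain
\begin{equation}\label{eq:commute}
  Y^+B_0-B_0Y=O(\delta)\;.
\end{equation}

Next we construct a periodic logarithm of $Y$. By \Eq{eq:commute}, each coefficient $p(\varphi)$ of the characteristic polynomial of $Y$ satisfies $\|p^+-p\|_s=O(\delta)$, and also $\|p\|_s=O(1)$. Put $s_1=(s+s')/2$. Comparing Fourier coefficients shows that $\|p-p(0)\|_{s_1}$ is at most a constant times
\begin{equation}\label{eq:sum}
  \sum_{k\in\Z^{d-1}\setminus\{0\}}\min\left\{1,\frac{\delta}{\|k\cdot\om'\|_\Z}\right\}e^{-2\pi(s-s_1)|k|}\;.
\end{equation}
By dominated convergence this tends to zero with $\delta$, and it does so uniformly over all $\om$ satisfying \Eq{eq:weak}. Thus, for small $\delta_0$, every eigenvalue of $Y(\varphi)$ with $\varphi\in\T^{d-1}_{s_1}$ is as close as we like to the spectrum of $Y(0)$.

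Choose a ray from the origin that makes an angle of at least $\pi/(2n)$ with each eigenvalue of $Y(0)$. The bisector of the widest angular gap will do, since for it the angles are at least $\pi/n$. For small $\delta_0$ the ray makes an angle of at least $\pi/(3n)$ with every eigenvalue of every $Y(\varphi)$. These eigenvalues also lie in a fixed annulus about the origin. Cut the logarithm along the ray and set
\begin{equation}\label{eq:log}
  R(\varphi)=\log Y(\varphi)=\frac1{2\pi i}\oint\log\zeta\;(\zeta-Y(\varphi))^{-1}\,d\zeta\;.
\end{equation}
Here the contour bounds a larger annulus, from which the sector of half-angle $\pi/(4n)$ about the ray has been removed. It stays a fixed distance from the eigenvalues, so the resolvent is $O(1)$ on it by Cramer's rule. Thus $R$ is holomorphic, periodic and $O(1)$ on $\T^{d-1}_{s_1}$. The identity
\[
  (\zeta-Y^+)^{-1}B_0-B_0(\zeta-Y)^{-1}=(\zeta-Y^+)^{-1}(Y^+B_0-B_0Y)(\zeta-Y)^{-1}
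\]
and \Eq{eq:commute} give $R^+B_0-B_0R=O(\delta)$. Differentiating $e^{xR^+}B_0e^{-xR}$ in $x$ then shows that it equals $B_0+O(\delta)$ for $0\le\mathrm{Re}\,x\le1$.

Now define
\begin{equation}\label{eq:U}
  U(x,\varphi)=\Phi(x,\varphi)e^{-xR(\varphi)}\;.
\end{equation}
This has period one in $x$ because $Ye^{-R}=I$, and $\|U^{\pm1}\|_{s_1}=O(1)$. On $\T^d_{s_1}$,
\[
  \tilde A\equiv(U^+)^{-1}AU=e^{(x+\alpha)R^+}Be^{-xR}=e^{\alpha R^+}B_0+O(\delta)\;,
\]
and the leading term does not depend on $x$. With $\tilde\Gamma_j$ as in \Lem{lem:gauge}, put
\begin{equation}\label{eq:average}
  A'=\int_0^1\tilde A\,dx\;,\qquad\Gamma'_j=\int_0^1\tilde\Gamma_j\,dx\;,\quad j=2,\dots,d\;.
\end{equation}
Then $\|\tilde A-A'\|_{s_1}=O(\delta)$, so $(A')^{\pm1}=O(1)$ for small $\delta_0$. On the narrower strip of width $s'$, Cauchy's estimate gives $\tilde\Gamma_j=O(1)$ and $\partial_j(\tilde A-A')=O(\delta)$. Therefore \Lem{lem:gauge} implies
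\[
  \tilde\Gamma_j^+A'-A'\tilde\Gamma_j-\partial_jA'=O(\delta)\;.
\]
The left side is affine in $\tilde\Gamma_j$, with coefficients independent of $x$. Averaging over $x$ gives $\cL_{A'}\Gamma'_j-\partial_jA'=O(\delta)$, as required.
\end{proof}

Small divisors enter this proof only in \Eq{eq:sum}, where they affect the threshold $\delta_0$. The errors remain linear in $\delta$.

\begin{theorem}\label{thm:linear}
Let $\om$ be incommensurate.
\begin{itemize}
\item[(a)] Let $A:\T^r\to GL(n,\C)$ be $C^\infty$. Then $A$ is reducible by a $C^\infty$ transformation if and only if \Eq{eq:linear} has a $C^\infty$ solution. The same holds with ``$C^\infty$'' replaced throughout by ``holomorphic on $\T^r_s$.''
\item[(b)] Let $0<s'<s$. There are $\delta_0,M'>0$, depending only on $n,r,\om,s,s',M$, such that every system of type $(s,M,\delta)$ with $\delta\le\delta_0$ yields $\hC$ and a constant $\hJ$ with
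\[
  \|\hC^{\pm1}\|_{s'},\,|\hJ^{\pm1}|\le M'\;,\qquad\|A-\hC^+\hJ\hC^{-1}\|_{s'}\le M'\delta\;.
\]
\end{itemize}
\end{theorem}
\begin{proof}
For (b), apply \Lem{lem:angle} $r$ times, narrowing the strip by $(s-s')/r$ each time. Let $\hJ$ be the last $A'$, and let $\hC=U_1U_2\cdots U_r$ be the product of the successive transformations.

For (a), necessity was shown above. For sufficiency, repeat the construction with $\delta=0$. Now $p^+=p$, so the characteristic polynomial of $Y$ is constant. Thus \Eq{eq:log} is defined on the whole domain and is as regular as $Y$. Every error term vanishes, so no estimates are needed and the strip is never narrowed.
\end{proof}

\section{Computing Eigenfunctions}\label{sec:compute}

There are three standard approaches to \Eq{eq:eproblem}. Jorba \cite{Jorba01} truncates it in a Fourier basis and calls a dense eigenvalue solver. This has cubic cost in the number of modes, and the inaccurate eigenvalues created by truncation must be identified afterwards.

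The power method of \cite{WM05} avoids large matrices, but its error decays like $|\lambda_2/\lambda_1|^t$ after $t$ iterates, and the deflation used for the remaining eigenfunctions is unstable. Huguet, de la Llave and Sire \cite{HLS11} accelerate the iteration by repeatedly doubling the cocycle. They still need a gap in the spectrum.

Newton methods \cite{HL06,JO09,GJNO22} are the fastest, with $O(m\log m)$ operations per step for $m$ modes. They require a good initial approximation to $C$. The correction of $C$ also requires the second Melnikov condition, a lower bound on the divisors $|e_k(\om)-\lambda_a/\lambda_b|$ for $k\ne0$. Recent high-order computations of the manifolds take the reduction as their input \cite{BGJ26}.

The method below has nearly the cost of Newton's method and none of these restrictions. We regard $n$ and $r$ as fixed and work in exact arithmetic. One \emph{operation} is an arithmetic operation, an elementary function, or a standard computation on a single matrix of fixed size (inverse, eigenvalues, singular values, exponential or logarithm).

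\begin{theorem}\label{thm:main}
Let $\om$ be incommensurate. The iteration of \Sec{sec:ls} uses only $\om$, $\rho$ and values of $A$ at real points. There are constants $N_0$ and $K'$ such that the following statements hold for every $A\in\cR(\rho,K)$.
\begin{itemize}
\item[(a)] Every stage $N\ge N_0$ returns a trigonometric polynomial $\hC$ of degree $O(N)$ and a constant matrix $\hJ$ with
\begin{equation}\label{eq:main}
  \|\hC^{\pm1}\|_{\rho/16},\,|\hJ^{\pm1}|\le K'\;,\qquad\|A-\hC^+\hJ\hC^{-1}\|_{\rho/16}\le e^{-\rho N}\;.
\end{equation}
\item[(b)] The stages up to $N$ together use $O(N^r)$ values of $A$ and $O(N^{3r})$ operations.
\item[(c)] If $\om$ satisfies \Eq{eq:weak}, they use only $O(N^r\log^2N)$ operations.
\end{itemize}
All constants depend only on $n,r,\rho,K$ and $\om$. Under \Eq{eq:weak} they depend on $\om$ only through $\gamma$ and $\beta$.
\end{theorem}

Thus a small backward error $\eps$ is reached at the first stage with $N\ge\rho^{-1}\log(1/\eps)$. The proof is completed in \Sec{sec:count}. Until then, $A\in\cR(\rho,K)$, and both the implied constants and the meaning of ``$N$ large'' depend only on the quantities listed in the theorem.

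\subsection{Least Squares Method}\label{sec:ls}

Let $\cP_N$ be the space of matrix trigonometric polynomials of degree $N$, that is, with modes $|k|\le N$. Let $\Pi_N$ be the orthogonal projection onto $\cP_N$. Define $I_NF\in\cP_N$ by applying the fast Fourier transform (FFT) on the uniform real grid with $2N+1$ points in each angle and keeping the modes $|k|\le N$. If $\|F\|_s=O(1)$, then each retained coefficient has aliasing error $O(e^{-2\pi sN})$. Hence
\begin{equation}\label{eq:interp}
  \|F-I_NF\|_{s'}+\|F-\Pi_NF\|_{s'}=O\big(N^re^{-2\pi(s-s')N}\big)\;,\qquad0\le s'<s\;.
\end{equation}
This remains true if the grid values have errors $O(e^{-2\pi sN})$.

The iteration runs through the stages $N=2,4,8,\dots$. At stage $N$ we set
\[
  \eta=e^{-\pi\rho N}
\]
and take the following steps.
\begin{enumerate}
\item Compute $A_N=I_NA$, and write $\cL=\cL_{A_N}$.
\item Choose a trial space $\cV\subset\cP_N$ as described in \Sec{sec:resonant}.
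\item For each $j$, find the $\hat\Gamma_j\in\cV$ that minimizes the Tikhonov functional
\begin{equation}\label{eq:Q}
  Q_j(\Gamma)=\eta^{-2}\|\cL\Gamma-\partial_jA_N\|_{L^2}^2+\sum_ke^{2\pi\rho|k|}|\Gamma_k|_2^2\;.
\end{equation}
\item Starting from $(A_N,\hat\Gamma_1,\dots,\hat\Gamma_r)$, apply \Eq{eq:ode}, \Eq{eq:log}, \Eq{eq:U} and \Eq{eq:average} once for each angle, discretized as in \Lem{lem:fast}. Return the resulting $\hC$ and $\hJ$, together with a trigonometric polynomial $\hat W$ that approximates $\hC^{-1}$.
\end{enumerate}
If an inverse or logarithm in step 4 is undefined, the stage returns nothing. Step 3 is a linear least squares problem, and it has a unique solution because $Q_j$ is strictly convex.

For the analysis, let $C$ be a reducing transformation as in the definition of $\cR(\rho,K)$, and put $\Gamma_j^\flat=\Pi_N((\partial_jC)C^{-1})$. We call $\cV$ \emph{adequate} if, for each $j$, it contains an element within $\eta$ of $\Gamma_j^\flat$ in $L^2$. Clearly $\cP_N$ is adequate.

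\begin{lem}\label{lem:ls}
We have
\begin{equation}\label{eq:flat}
  \|\cL\Gamma_j^\flat-\partial_jA_N\|_{L^2}=O(\eta^{3/2})\;.
\end{equation}
If $\cV$ is adequate and $N$ is large, then $Q_j(\hat\Gamma_j)=O(1)$, and $(A_N,\hat\Gamma_1,\dots,\hat\Gamma_r)$ has type $(\rho/8,O(1),O(\eta^{2/5}))$.
\end{lem}
\begin{proof}
The function $(\partial_jC)C^{-1}$ solves \Eq{eq:linear} and is $O(1)$ on the strip of width $7\rho/8$. By \Eq{eq:interp}, it differs from $\Gamma_j^\flat$ by $O(N^r\eta^{7/4})$ on the real torus. Also $\|A-A_N\|_{\rho/8}=O(N^r\eta^{7/4})$. These bounds and Cauchy's estimate give \Eq{eq:flat}. The coefficients of $\Gamma_j^\flat$ are $O(e^{-7\pi\rho|k|/4})$, so $Q_j(\Gamma_j^\flat)=O(1)$.

On $\cP_N$ the weights in \Eq{eq:Q} are at most $\eta^{-2}$, and $\cL$ has norm $O(1)$ in $L^2$. A perturbation in $\cP_N$ of $L^2$ norm at most $\eta$ therefore changes $Q_j^{1/2}$ by $O(1)$. Thus $Q_j(\hat\Gamma_j)=O(1)$ when $\cV$ is adequate.

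It follows that the coefficients of $\hat\Gamma_j$ are $O(e^{-\pi\rho|k|})$, so $\|\hat\Gamma_j\|_{\rho/8}=O(1)$. The residual $\cL\hat\Gamma_j-\partial_jA_N$ has degree $2N$ and $L^2$ norm $O(\eta)$. On the strip of width $\rho/8$ its norm is therefore
\[
  O(N^{r/2}e^{\pi\rho N/2}\eta)=O(N^{r/2}\eta^{1/2})=O(\eta^{2/5})\;.
\]
Finally, $\|A_N^{\pm1}\|_{\rho/8}=O(1)$ because $A_N$ is close to $A$.
\end{proof}

\subsection{Resonant Modes}\label{sec:resonant}

The choice $\cV=\cP_N$ always works, but it leads to a dense problem. To avoid this we use the previous stage to eliminate the nonresonant modes, as in a Lyapunov--Schmidt reduction. The resonant modes remain as unknowns, so we never divide by a divisor that is too small.

Let $(C_0,W_0,J_0)$ be the output $(\hC,\hat W,\hJ)$ of stage $N/2$. By the construction in \Lem{lem:fast}, $C_0$ and $W_0$ have degree at most $\kappa N$ for a fixed $\kappa$. Write $[F]=\sum_k|F_k|$, which bounds $\|F\|_0$, and define
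\[
  E_0=C_0W_0-I\;,\qquad E_1=A_NC_0-C_0^+J_0\;,\qquad E_2=W_0^+A_N-J_0W_0\;.
\]
We \emph{accept} the previous output if
\begin{equation}\label{eq:accept}
  [C_0],\,[W_0],\,|J_0^{\pm1}|\le N\;,\qquad[E_0],\,[E_1],\,[E_2]\le\eta^{1/6}\;.
\end{equation}
If there is no previous output, or it is not accepted, we take $\cV=\cP_N$.

Suppose that it is accepted. On mode $k$, the operator $\cL_{J_0}$ acts as
\[
  L_kX=e_k(\om)XJ_0-J_0X\;.
\]
Among the modes $|k|\le(1+2\kappa)N$, call $k$ \emph{resonant} if the smallest singular value of $L_k$ is less than $\eta^{1/12}$. Let $S$ be the set of resonant modes and $\Pi_S$ the projection onto them. Let $G_0$ apply $L_k^{-1}$ to each nonresonant mode in this range and annihilate all other modes. Define
\begin{align*}
  GF&=\Pi_N\big(C_0\,G_0(W_0^+FC_0)\,W_0\big)\;,\\
  T\Gamma&=\Pi_N\big(C_0\,\Pi_S(W_0\Gamma C_0)\,W_0\big)\;,
\end{align*}
and, as operators on $\cP_N$,
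\[
  H=I-G\cL-T\;,\qquad\cN=I+H+\dots+H^{13}\;.
\]
The trial space $\cV$ is the span of the $r+n^2\,\#S$ functions
\begin{equation}\label{eq:trial}
  \cN G\,\partial_jA_N\quad(j=1,\dots,r)\;,\qquad\cN\,\Pi_N(e_kC_0XW_0)\quad(k\in S)\;,
\end{equation}
where $X$ runs through the $n^2$ matrix units.

\begin{lem}\label{lem:adequate}
For $N$ large, $\cV$ is adequate, whatever the previous stage returned.
\end{lem}
\begin{proof}
We need only consider an accepted output. For $\Gamma\in\cP_N$ put $X=W_0\Gamma C_0$. The definitions of $E_1$ and $E_2$ give
\[
  W_0^+(\cL\Gamma)C_0=\cL_{J_0}X+W_0^+\Gamma^+E_1-E_2\Gamma C_0\;.
\]
Since $X$ has degree at most $(1+2\kappa)N$, we have $G_0\cL_{J_0}X=X-\Pi_SX$. Consequently
\[
  H\Gamma=\Pi_N\Big(\Gamma-(I+E_0)\Gamma(I+E_0)-C_0\,G_0(W_0^+\Gamma^+E_1-E_2\Gamma C_0)\,W_0\Big)\;.
\]
In the $L^2$ operator norm $\|G_0\|\le\eta^{-1/12}$. So for $N$ large, \Eq{eq:accept} gives
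\[
  \|H\|\le3\eta^{1/6}+2N^3\eta^{1/12}\le\eta^{1/13}\;,\qquad\|G\|\le N^4\eta^{-1/12}\;.
\]
Now $I=\cN(I-H)+H^{14}=\cN G\cL+\cN T+H^{14}$, and therefore
\[
  \Gamma_j^\flat=\big(\cN G\,\partial_jA_N+\cN T\Gamma_j^\flat\big)+\cN G\big(\cL\Gamma_j^\flat-\partial_jA_N\big)+H^{14}\Gamma_j^\flat\;.
\]
The first term lies in $\cV$. By \Eq{eq:flat}, the other two have norm $O(N^4\eta^{17/12})+O(\eta^{14/13})$, which is less than $\eta$ for $N$ large.
\end{proof}

\begin{lem}\label{lem:count}
If $\om$ satisfies \Eq{eq:weak} and the previous output is accepted, then $\#S=O(1)$.
\end{lem}
\begin{proof}
Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $J_0$, so that $|\mu_a|\ge1/N$. All singular values of $L_k$ are at most $2N$. Thus for $k\in S$,
\[
  \prod_{a,b}|e_k(\om)\mu_a-\mu_b|=|\det L_k|\le(2N)^{n^2-1}\eta^{1/12}\;,
\]
and some pair $(a,b)$ has $|e_k(\om)\mu_a-\mu_b|\le2N\eta^{1/(12n^2)}$. If distinct modes $k,l\in S$ share such a pair, then
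\[
  4\gamma e^{-\beta|k-l|}\le|e_k(\om)-e_l(\om)|\le4N^2\eta^{1/(12n^2)}\;.
\]
For $N$ large this forces $|k-l|\ge\pi\rho N/(13n^2\beta)$. A ball of radius $(1+2\kappa)N$ contains only a bounded number of points with this separation, and there are only $n^2$ pairs.
\end{proof}

\subsection{Operation Count}\label{sec:count}

It remains to discretize step 4. We use the following facts from fast polynomial arithmetic. Each of these tasks takes $O(L\log^2L)$ operations:
\begin{itemize}
\item expanding a sum of $O(L)$ fractions $g/(1-a\zeta)$ to order $\zeta^L$, by pairwise addition and one series division \cite[Chs.~9, 10]{GG13};
\item computing $L$ terms of the power series solution of a linear differential system of fixed size \cite{Bostan07};
\item evaluating a polynomial of degree $L$ at $O(L)$ points \cite[Ch.~10]{GG13}.
\end{itemize}

\begin{lem}\label{lem:fast}
Step 4 can be carried out in $O(N^r\log^2N)$ operations, without knowledge of $K$, so that $\hC$ and $\hat W$ have degree $O(N)$. If $\cV$ is adequate and $N$ is large, then $\|\hC^{\pm1}\|_{\rho/16}$ and $|\hJ^{\pm1}|$ are $O(1)$, and
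\begin{equation}\label{eq:stage}
  \|A-\hC^+\hJ\hC^{-1}\|_{\rho/16}=O(\eta^{2/5})\;,\qquad\|\hat W-\hC^{-1}\|_{\rho/32}=O(\eta)\;.
\end{equation}
\end{lem}
\begin{proof}
By \Lem{lem:ls}, we may apply \Lem{lem:angle} with $\delta=O(\eta^{2/5})$. After each application we will replace $U$, $A'$ and $\Gamma'_j$ by trigonometric polynomials of degree $O(N)$ that are within $O(\eta)$ of them on a slightly narrower strip. By Cauchy's estimate, the conclusions of \Lem{lem:angle} survive this replacement after one more narrowing. We divide the interval from $\rho/8$ to $\rho/16$ equally among the finitely many narrowings. The proof of \Thm{thm:linear}(b) then gives the stated bounds on $\hC$ and $\hJ$.

To compute the replacements, consider one application, with $d$ angles and polynomial data of degree $O(N)$ that are $O(1)$ on a strip of width $s$. By \Eq{eq:interp}, a function that is $O(1)$ on a strip can be recovered on a narrower strip, together with its translates and derivatives, to any fixed power of $\eta$. This requires its values on a grid with $O(N)$ points in each angle, accurate to a sufficiently high fixed power of $\eta$. We apply this first to $U$, and then to $\tilde A$ and $\tilde\Gamma_j$, whose grid values are computed pointwise from $U$, $U^+$, $\partial_jU$ and the data. The averages \Eq{eq:average} are obtained by discarding modes. The grid sizes and powers of $\eta$ depend only on $r$ and $\rho$, and the FFTs cost $O(N^d\log N)$.

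So it suffices to compute $U$ on such a grid with error $O(\eta^b)$, for a fixed $b$. Fix one of the $O(N^{d-1})$ grid values of $\varphi$, and divide $0\le x\le1$ into $O(1)$ intervals of length at most $s/2$. Let $x_0$ be the left end of one of them, and write $\Gamma_1(x_0+t,\varphi)=\sum_kg_ke^{2\pi ikt}$. The fundamental solution normalized at $x_0$ is $O(1)$ on the disk $|t|<s$. Its Taylor polynomial of degree $L$ therefore has error $O(2^{-L})$ on the interval, and $L=O(N)$ is enough.

The Taylor coefficients of $\Gamma_1$ are $\frac1{l!}\sum_kg_k(2\pi ik)^l$, and these sums are the coefficients of $\zeta^l$ in $\sum_kg_k/(1-2\pi ik\zeta)$. The three facts above now give $\Phi(\cdot,\varphi)$ at all grid values of $x$, and $Y(\varphi)$, in $O(N\log^2N)$ operations.

We choose the ray to bisect the widest angular gap in the spectrum of the computed $Y(0)$. For $N$ large this is an admissible ray in the proof of \Lem{lem:angle}. By \Eq{eq:log} the logarithm is Lipschitz near each $Y(\varphi)$, so \Eq{eq:U} gives $U$ to within $O(\eta^b)$ at a cost of $O(1)$ per grid point.

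Finally, the product $\hC$ is formed by FFT, and $\hat W$ is an interpolant of $\hC^{-1}$ of degree $O(N)$.
\end{proof}

\begin{proof}[Proof of \Thm{thm:main}]
By \Lem{lem:adequate} the trial space is adequate at every large stage, so \Eq{eq:stage} holds there. The constants do not depend on earlier stages. Since $\eta^{2/5}=e^{-2\pi\rho N/5}$ and $2\pi/5>1$, statement (a) follows.

Stage $N$ samples $A$ at $(2N+1)^r$ points. Checking \Eq{eq:accept} and finding $S$ cost $O(N^r\log N)$. Suppose that $\cV$ is given by $m$ spanning functions. Computing each of them, and its image under $\cL$, takes a bounded number of FFTs. Forming and solving the normal equations takes $O(m^2N^r+m^3)$ operations. The stage therefore costs
\[
  O(mN^r\log N+m^2N^r+m^3+N^r\log^2N)\;.
\]
In every case $m=O(N^r)$, and summing over the stages gives (b).

For (c), note that the value of $\eta$ at stage $N/2$ is the square root of its value at stage $N$. Also, $[F]$ is bounded by a constant times $\|F\|_{\rho/32}$. Thus \Eq{eq:stage} at stage $N/2$, together with \Eq{eq:interp}, shows that the first group of quantities in \Eq{eq:accept} is $O(1)$ and the second is $O(\eta^{1/5})$. So the previous output is accepted at every large stage, and then $m=O(1)$ by \Lem{lem:count}. The earlier stages have bounded total cost.
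\end{proof}

No method can use substantially fewer values of $A$.

\begin{theorem}\label{thm:lower}
Fix an incommensurate $\om$, $\rho>0$ and $K>1$. There is a $c>0$ such that the following holds for small $\eps$. Suppose that a deterministic algorithm samples $A$ at real points, possibly adaptively, and achieves $\|A-\hC^+\hJ\hC^{-1}\|_0\le\eps$ for every $A\in\cR(\rho,K)$. Then it takes at least $c\log^r(1/\eps)$ samples on the input $A=I$.
\end{theorem}
\begin{proof}
Let $N=\lfloor\log(1/\eps)/(4\pi\rho)\rfloor$ and $a=\frac12|e^{2\pi i\om_1}-1|$, and put
\[
  \Lambda=\{k:|k|\le N,\ |e_k(\om)-1|\ge a\}\;.
\]
Of any two modes that differ by $(1,0,\dots,0)$, at least one has $|e_k(\om)-1|\ge a$. Hence $\#\Lambda$ is at least a constant times $N^r$.

Suppose that fewer than $\#\Lambda$ samples are taken on the input $I$. Then some scalar trigonometric polynomial $h$ with modes in $\Lambda$ and $\|h\|_0=1$ vanishes at all of the sample points. The equation $g^+-g=h$ has a solution with $\|g\|_\rho\le a^{-1}\#\Lambda\,e^{2\pi\rho N}$. Put $t=a\log K\,e^{-2\pi\rho N}/\#\Lambda$. Then $A=e^{th}I$ lies in $\cR(\rho,K)$, with $C=e^{tg}I$ and $J=I$.

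The algorithm gives the same output for this $A$ as for $I$, so $\|e^{th}-1\|_0\le2\eps$. But for small $\eps$ we have $\|e^{th}-1\|_0\ge t/4$, and $t$ is at least a constant times $\eps^{1/2}N^{-r}$. This is a contradiction.
\end{proof}

\subsection{Stability Analysis}\label{sec:stability}

\Thm{thm:main} says that $(\hC,\hJ)$ is the exact reduction of a nearby skew-product. We now compare it with the reduction $(C,J)$ of $A$ itself.

\begin{theorem}\label{thm:forward}
Let $A\in\cR(\rho,K)$, let $(\hC,\hJ)$ satisfy \Eq{eq:main}, and suppose that $\eps=e^{-\rho N}$ is small.
\begin{itemize}
\item[(a)] Every eigenvalue of $\hJ$ is within $O(\eps^{1/n})$ of $e_k(\om)\lambda$ for some eigenvalue $\lambda$ of $J$ and some $|k|=O(1)$. The same holds with $J$ and $\hJ$ interchanged.
\item[(b)] Suppose that $J$ has no eigenvalue of modulus $a>0$. Let $P$ and $\hP$ be the spectral projections of $J$ and $\hJ$ for the eigenvalues of modulus greater than $a$. Then
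\[
  \|CPC^{-1}-\hC\hP\hC^{-1}\|_0=O(\eps)\;.
\]
\item[(c)] Suppose that $\om$ is Diophantine with exponent $\tau$, and that $\lambda$ is a simple eigenvalue of $J$ and the only one of its modulus. Then $\hJ$ has an eigenvalue $\mu$ with unit eigenvector $v$, and \Eq{eq:eproblem} has a solution $(\lambda',\psi)$ with $\lambda'$ $\om$-related to $\lambda$, such that
\[
  |\mu-\lambda'|=O(\eps)\;,\qquad\|\hC v-\psi\|_0=O\big(\eps\log^{\tau+r}(1/\eps)\big)\;.
\]
\end{itemize}
In (b) and (c), the constants and the required smallness of $\eps$ also depend on the relevant gaps between moduli, and in (c) on the Diophantine constants.
\end{theorem}
\begin{proof}
Let $s=\rho/16$ and $Z=C^{-1}\hC$. Then $\|Z^{\pm1}\|_s=O(1)$ and
\begin{equation}\label{eq:Z}
  JZ-Z^+\hJ=(C^+)^{-1}(A\hC-\hC^+\hJ)=O(\eps)\;.
\end{equation}

(a) Let $\hJ v=\mu v$ with $|v|=1$. The function $Zv$ is bounded below on the real torus, and its Fourier coefficients decay at a uniform exponential rate. By Parseval's identity, $|Z_kv|$ is bounded below for some $|k|=O(1)$. Equation \Eq{eq:Z} gives $(J-e_k(\om)\mu)Z_kv=O(\eps)$. Hence $\det(J-e_k(\om)\mu)=O(\eps)$, which proves the first claim. For the second, multiply \Eq{eq:Z} by a left eigenvector of $J$ and argue in the same way.

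(b) By (a), the spectra of both matrices stay a fixed distance from the circle of radius $a$. The Cauchy integral formula gives a $q<1$ such that $a^tJ^{-t}P$ and $a^{-t}J^t(I-P)$ are $O(q^t)$ for $t\ge0$, and likewise for $\hJ$ and $\hP$.

Put $X=PZ(I-\hP)$. By \Eq{eq:Z}, $F=JX-X^+\hJ$ is $O(\eps)$, and $F=PF(I-\hP)$. Iterating $X=J^{-1}(F+X^+\hJ)$ gives
\[
  X(\theta)=\sum_{t\ge0}J^{-t-1}F(\theta+t\om)\hJ^t=O(\eps)\;.
\]
Iterating backward shows in the same way that $(I-P)Z\hP=O(\eps)$. Hence $PZ-Z\hP=O(\eps)$. The difference to be estimated is $C(PZ-Z\hP)\hC^{-1}$.

(c) Apply (b) to two circles that isolate $|\lambda|$. Nearby projections have equal rank, so $\hJ$ has exactly one eigenvalue $\mu$ between the circles. Let $uw^*$ be the spectral projection of $J$ for $\lambda$, with $|u|=1$. Then $Zv=\xi u+O(\eps)$, where the scalar function $\xi=w^*Zv$ is $O(1)$ on $\T^r_s$ and bounded below on $\T^r$. By \Eq{eq:Z},
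\[
  (\lambda-e_k(\om)\mu)\,\xi_k=O(\eps)\qquad\mbox{for all }k\;.
\]
As in (a), some $|\xi_m|$ with $|m|=O(1)$ is bounded below. Thus $\lambda'=\lambda/e_m(\om)$ equals $\mu+O(\eps)$.

Let $\ell=\log(1/\eps)/(\pi s)$. For $k\ne m$ with $|k|\le\ell$, we have
\[
  |\lambda-e_k(\om)\mu|\ge4|\mu|\,\|(k-m)\cdot\om\|_\Z-O(\eps)\;,
\]
which is at least a constant times $\ell^{-\tau}$. So $\xi_k=O(\eps\ell^\tau)$ for these $O(\ell^r)$ modes. The modes $|k|>\ell$ contribute $O(\eps)$ in total. Hence $\psi=\xi_me_mCu$ has the required properties.
\end{proof}

Part (a) shows that there are no spurious multipliers and that none is missed. Part (b), with $a$ slightly above or below one, gives the linear unstable and stable spaces, whatever their dimensions and internal structure. Part (c) covers the eigenfunctions treated in \cite{WM05}, including the intermediate ones, without deflation.

In \cite{WM05}, failure to converge may signal either irreducibility or a multiple multiplier. The functional \Eq{eq:Q} separates these two cases. Its minima stay bounded for every $A\in\cR(\rho,K)$, by \Lem{lem:ls} and \Lem{lem:adequate}, and the following converse holds.

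\begin{lem}\label{lem:diverge}
Suppose that $\|A^{\pm1}\|_\rho<\infty$ and that $A$ has no reducing transformation holomorphic on $\T^r_{\rho/2}$. Then $\max_jQ_j(\hat\Gamma_j)\to\infty$ as $N\to\infty$.
\end{lem}
\begin{proof}
Otherwise, along a subsequence, the coefficients of each $\hat\Gamma_j$ are $O(e^{-\pi\rho|k|})$ and the residuals tend to zero in $L^2$. A further subsequence converges locally uniformly on $\T^r_{\rho/2}$ to a solution of \Eq{eq:linear}. This contradicts \Thm{thm:linear}(a).
\end{proof}

\section{Examples}\label{sec:examples}

We illustrate the estimates with two families that can be analyzed by hand. The first is the transverse part of the test problem in \cite{WM05},
\[
  A=\begin{pmatrix}\lambda_2&\lambda_1g^+-\lambda_2g\\0&\lambda_1\end{pmatrix}\;,\qquad
  C=\begin{pmatrix}1&g\\0&1\end{pmatrix}\;,\qquad
  J=\begin{pmatrix}\lambda_2&0\\0&\lambda_1\end{pmatrix}\;,
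\]
where $g$ is analytic. When $|\lambda_1|>|\lambda_2|$, the power method needs about $\log(1/\eps)/\log|\lambda_1/\lambda_2|$ iterates, which diverges as the moduli merge. On the other hand, for all complex $\lambda_1,\lambda_2$ with moduli in $[\frac12,2]$, the matrix $A$ lies in $\cR(\rho,2+\|g\|_\rho)$. The bounds of \Thm{thm:main} therefore hold with the same constants across the whole family. This includes equal moduli, and exact resonances $\lambda_1=e_k(\om)\lambda_2$, where the Melnikov condition fails. It also includes $\lambda_1=\lambda_2$, where adding $1$ to the upper right entry of $A$ produces a Jordan block in $J$ and merely increases $K$.

The second family shows why the uniform statement \Eq{eq:main} has to concern the backward error. Fix $k\ne0$, and take $g=e_k$, $\lambda_2=1$ and $|\lambda_1|=1$ above. Then
\[
  \|A-J\|_0=|e_k(\om)\lambda_1-1|\;,
\]
which can be made arbitrarily small while $\lambda_1$ remains $\om$-unrelated to $1$. Both $A$ and the constant skew-product $J$ stay in a fixed class $\cR(\rho,K)$. Yet their eigenfunctions for $\lambda_1$ are $(e_k,1)^T$ and $(0,1)^T$, which make an angle of $\pi/4$ at every point. So individual eigenfunctions do not depend uniformly continuously on $A$ within the class, and some separation hypothesis is needed in \Thm{thm:forward}(b) and (c).

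\section{Conclusion}

A smooth quasiperiodic skew-product is smoothly reducible exactly when the linear equations \Eq{eq:linear} have a smooth solution. In the analytic case, a bounded approximate solution gives an approximate reduction of the same order of accuracy. This turns the computation of the linearized manifolds of a torus into a sequence of least squares problems followed by ordinary Floquet theory. The resulting iteration converges for every analytically reducible skew-product, uniformly through collisions and resonances of the multipliers. It uses the optimal order of samples, and under \Eq{eq:weak} its cost is nearly linear in the number of samples.

The convergence theorem assumes analyticity and a known lower bound $\rho$ for the width of the strip. Its constants have not been optimized and may be large, and the computed reduction is in general complex. The operation count is for exact arithmetic. In floating point, a conventional integrator for \Eq{eq:ode} would probably be preferable to the fast polynomial routines of \Lem{lem:fast}. We have not analyzed rounding errors and report no numerical experiments; both are natural next steps.

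\end{document}
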